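\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[all]{xy}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{teo}{Theorem}
\newtheorem{lem}[teo]{Lemma}
\newtheorem{prop}[teo]{Proposition}
\newtheorem{claim}[teo]{Claim}
\theoremstyle{definition}
\newtheorem{defi}{Definition}
\newtheorem{rem}{Remark}

\newcommand{\Q}{\mathbb Q}
\newcommand{\Pbb}{\mathbb P}
\newcommand{\WDiv}{\operatorname{WDiv}}
\newcommand{\Nef}{\operatorname{Nef}}
\newcommand{\Exc}{\operatorname{Exc}}
\newcommand{\Fix}{\operatorname{Fix}}
\newcommand{\Proj}{\operatorname{Proj}}
\newcommand{\dv}{\operatorname{div}}

\title{The horospherical Sarkisov program by counting codimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Floris and Pasquier proved that a two-parameter family of moment polytopes
describes a Sarkisov program between any two equivariantly birational
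horospherical Mori fibre spaces. We give a short proof, in which the Mori
fibre spaces and the four types of links all come from one codimension formula.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

A horospherical variety is a normal variety on which a connected reductive
group acts with an open orbit that is a torus bundle over a flag variety.
Toric varieties and flag varieties are the two extreme cases. As in toric
geometry, a divisor $D$ on a projective horospherical variety $Z$ has a
polytope $Q_D$, from which one recovers $Z$ when $D$ is ample.

Pasquier \cite{Pa15} showed that, for $Z$ smooth and $D$ general ample, one
runs a minimal model program by following the polytopes $Q_{D+\epsilon K_Z}$
as $\epsilon$ increases. The result is a Mori fibre space, which depends on $D$.

By Corti \cite{Co95} in dimension three and Hacon and McKernan \cite{HM13} in
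general, every birational map between Mori fibre spaces factors into
\emph{Sarkisov links}. A link from $X/S$ to $Y/T$ is a commutative diagram
\[
\xymatrix@R=14pt{
X'\ar[r]\ar@{-->}[d]& X\ar[r]& S\ar[r]& R\ar@{=}[d]\\
Y'\ar[r]& Y\ar[r]& T\ar[r]& R
}
\]
whose dashed arrow is an isomorphism in codimension one, and each of whose rows
is of one of two kinds:
\begin{enumerate}
\item[(a)] the first arrow is an isomorphism and the last is an extremal
contraction;
\item[(b)] the first arrow is an extremal divisorial contraction and the last
is an isomorphism.
\end{enumerate}
The pairs (b,a), (b,b), (a,b), (a,a) are the usual types I, II, III, IV. For a
connected group the links can be taken equivariant \cite{Fl20}. Our purpose is
to give a simpler proof of the following polyhedral version.

\begin{teo}[Floris--Pasquier \cite{FP22}]\label{thm:intro}
Let $X/S$ and $Y/T$ be Mori fibre spaces whose total spaces are horospherical
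under a connected reductive group $G$. Every $G$-equivariant birational map
$X\dashrightarrow Y$ is factored by a horospherical Sarkisov program.
\end{teo}

The precise statement is Theorem~\ref{thm:main}, in the last section. On a
common resolution $Z$ one considers the polytopes of the divisors
\[
D(\delta,\epsilon)=(1-\delta)A_X+\delta A_Y+\epsilon K_Z .
\]
They are non-empty over a plane polyhedron $\Omega$, each point $p\in\Omega$
defines a variety $Z_p$, and the links sit at finitely many points of
$\partial\Omega$.

Here is the idea of the proof. The polyhedron $\Omega$ is covered by polygons
$\Omega_W$, indexed by $\Q$-factorial models $W$ of $Z$. Let $\Exc(W)$ be the
set of divisors contracted by $Z\dashrightarrow W$, and $\Fix(p)$ the set of
divisors in the stable base locus of $D(p)$. After a general translation of the
family, the number
\[
\rho(W/Z_p)+|\Exc(W)\setminus\Fix(p)|
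\]
is $1$ inside an edge of $\Omega_W$ and $2$ at a vertex. On $\partial\Omega$
the value $1$ gives a Mori fibre space. The value $2$ leaves one more unit,
which falls in the first term (a row of kind (a)) or in the second (a row of
kind (b)). In both cases the first variety of the row contracts exactly
$\Fix(p)$. The two rows can therefore be built separately, and they
automatically agree in codimension one.

The proof in \cite{FP22} works with linear relations among the inequalities
defining the polytopes. It imposes several linear and quadratic generality
conditions, classifies the walls by sign patterns, orders them by slope around
a boundary point, and treats the vertices of $\Omega$ separately. None of these
steps is needed here. In contrast with \cite{HM13}, we run no minimal model
program, construct no flip, and do not follow the chambers that lie between the
two sides of a link. The only input on horospherical varieties is the classical
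material of Section~\ref{sec:horo}.

Several ideas are borrowed. Following the boundary of a general plane section of
the effective cone is the method of \cite{HM13} and \cite{SC11}, and the family
$D(\delta,\epsilon)$ is that of \cite{FP22}. The cones of
Section~\ref{sec:models} are the Mori chambers of \cite{HK00}; see \cite{OP91}
for toric varieties and \cite{Zh26} for the movable cone of a spherical
variety. The formula above is a variant of \cite[Theorem~3.3(4)]{HM13} that
keeps track of the contracted divisors. The viewpoint that a link is governed by
a model of relative Picard number two is that of the two-ray game \cite{Co95},
of central models \cite{SC11} and of rank two fibrations \cite{BLZ21}. We use no
result of these papers in the proofs.

\section{Horospherical varieties}\label{sec:horo}

We work over $\mathbb C$, and divisors and polyhedra are rational. ``Inside''
means ``in the relative interior of'', and $k$ always denotes a sufficiently
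divisible integer.

A \emph{contraction} $W\to V$ is a surjective morphism with connected fibres
between normal projective varieties. Put $\rho(W/V)=\rho(W)-\rho(V)$. This
number is zero only for an isomorphism. When it is $1$ the contraction is
\emph{extremal}, and the contracted curves are numerically proportional. A
\emph{Mori fibre space} is an extremal contraction with $\dim V<\dim W$, with
$W$ terminal and $\Q$-factorial, and with $K_W$ negative on the contracted
curves.

\subsection{Embeddings and divisors}

Fix a horospherical homogeneous space $G/H$ and a Borel subgroup $B$ of $G$. An
\emph{embedding} is a normal $G$-variety with an open orbit identified with
$G/H$. Birational maps between embeddings are always the identity on $G/H$. Let
$M$ be the lattice of weights of the $B$-eigenvectors in $\mathbb C(G/H)$, and
$N$ its dual. The weight $m$ determines the eigenvector up to a scalar.

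A complete embedding $W$ has finitely many $B$-stable prime divisors $D_i$.
Those meeting $G/H$ are the \emph{colors}, and the others are $G$-stable. Define
$x_i\in N$ by writing the divisor of the eigenvector of weight $m$ as
$\dv(m)=\sum\langle m,x_i\rangle D_i$. Let $\WDiv(W)$ be the $\Q$-vector space
with basis $(D_i)$. It contains a representative of every divisor class, and we
choose $K_W$ in it. The \emph{pseudo-moment polytope} of $D=\sum d_iD_i$ is
\[
Q_D=\{m\in M_\Q\mid D+\dv(m)\geq0\}
   =\{m\in M_\Q\mid \langle m,x_i\rangle+d_i\geq 0\text{ for all }i\}.
\]
It is bounded because $W$ is complete. By the Lie--Kolchin theorem, it is
non-empty exactly when $H^0(W,kD)\neq0$. An index $i$ is \emph{active} at $m$ if
$\langle m,x_i\rangle+d_i=0$.

A \emph{colored fan} is a fan in $N_\Q$ in which each cone carries a set of
colors, whose vectors $x_i$ are non-zero and lie in the cone. The colors of a
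face must be those colors of the cone whose vectors lie in that face.

\begin{teo}[Luna--Vust, see \cite{Kn91}; Brion \cite{Br89,Br93}]\label{thm:known}
\leavevmode
\begin{enumerate}
\item Complete embeddings $W$ correspond bijectively to complete colored fans.
The $G$-stable prime divisors $D_i$ correspond to the uncolored rays
$\Q_{\geq0}x_i$, and the closed orbits to the maximal cones. The divisors $D_i$
containing a closed orbit are given by the colors and the uncolored rays of its
cone. Let $\mathcal I(W)$ be the collection of the index sets $I$ so obtained.
\item $W$ is $\Q$-factorial if and only if $(x_i)_{i\in I}$ is a basis of $N_\Q$
for all $I\in\mathcal I(W)$.
\item Assume this, and let $m_I(D)\in M_\Q$ be the point at which all $i\in I$
are active. Then $D$ is semiample if and only if $m_I(D)\in Q_D$ for all
$I\in\mathcal I(W)$. It is ample if and only if, in addition, no index outside
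$I$ is active at $m_I(D)$.
\end{enumerate}
\end{teo}

The point $m_I(D)$ is linear in $D$, and a nef divisor is a limit of ample ones.
Hence on a projective $\Q$-factorial embedding nef divisors are semiample, and
they form a polyhedral cone.

\subsection{The variety defined by a polytope}\label{ssec:var}

A semiample divisor $D$ on a projective embedding $W$ defines a contraction
onto $\Proj\bigoplus_kH^0(W,kD)$. Since $G$ is connected this contraction is
equivariant, so its target is horospherical. Moreover $D$ is equivalent to the
pull-back of an ample divisor which has the same sections, hence the same moment
polytope. The target is thus the horospherical variety \emph{defined by} $Q_D$,
in the sense of \cite{Pa15,FP22}.

\section{Resolutions and the geography of models}\label{sec:models}

In this section $Z$ is a smooth projective embedding, with $B$-stable prime
divisors $(D_i)_{i\in I_0}$. If $D\in\WDiv(Z)$ and $Q_D\neq\emptyset$, we set
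\begin{align*}
Z_D&=\Proj\textstyle\bigoplus_kH^0(Z,kD),\\
\Fix(D)&=\{i\in I_0\mid D_i\text{ is a fixed component of }|kD|\}.
\end{align*}

\subsection{The cone of a model}

\begin{defi}
A \emph{model} is a projective $\Q$-factorial embedding $W$ such that
$f\colon Z\dashrightarrow W$ extracts no divisor. We denote by
$\Exc(W)\subseteq I_0$ the set of indices of the divisors contracted by $f$;
these are $G$-stable.
\end{defi}

A model is determined by the collection $\mathcal I(W)$ of subsets of $I_0$, so
there are finitely many models. For $D\in\WDiv(Z)$ put $D_W=f_*D$ and write
\begin{equation}\label{eq:dec}
D=f^*D_W+\sum_{j\in\Exc(W)}e_j(D)D_j ,
\end{equation}
where $f^*$ is the pull-back to a common resolution followed by the push-forward
to $Z$. Both $f^*$ and $f_*$ preserve effective divisors and divisors of
functions. Hence, if all $e_j(D)$ are non-negative,
\begin{equation}\label{eq:sec}
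H^0(Z,kD)=H^0(W,kD_W)\quad\text{and}\quad
|kD|=f^*|kD_W|+k\textstyle\sum_j e_j(D)D_j .
\end{equation}
The map $D\mapsto(D_W,(e_j(D))_j)$ is a linear isomorphism from $\WDiv(Z)$ to
$\WDiv(W)\times\Q^{\Exc(W)}$. Therefore
\[
C_W=\{D\in\WDiv(Z)\mid D_W\text{ is nef and }e_j(D)\geq0
\text{ for all }j\in\Exc(W)\}
\]
is a full-dimensional polyhedral cone, the product of the cone of nef divisors
of $W$ with an orthant.

\begin{lem}\label{lem:codim}
Let $D\in C_W$ and let $F$ be the smallest face of $C_W$ containing $D$.
\begin{enumerate}
\item The divisor $D_W$ defines a contraction $W\to Z_D$, the variety $Z_D$ is
the one defined by $Q_D$, and $\Fix(D)=\{j\in\Exc(W)\mid e_j(D)>0\}$.
\item For $D'\in F$, the contraction $W\to Z_{D'}$ factors through $Z_D$.
\item The codimension of $F$ is $\rho(W/Z_D)+|\Exc(W)\setminus\Fix(D)|$.
\end{enumerate}
\end{lem}

\begin{proof}
As $|kD_W|$ is base point free, (1) follows from \eqref{eq:sec} and
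\S\ref{ssec:var}. Let $\varphi\colon W\to Z_D$ be the contraction, and consider
the smallest face of $\Nef(W)$ containing the class of $D_W$. A divisor in this
face is semiample and has degree zero on the curves contracted by $\varphi$. So
its contraction factors through $\varphi$. This gives (2) and shows that the
face is contained in $\varphi^*\Nef(Z_D)$. The opposite inclusion holds because
the class of $D_W$ is the pull-back of an ample class. The face thus has
codimension $\rho(W/Z_D)$. The orthant contributes the number of $j$ with
$e_j(D)=0$, and (3) follows.
\end{proof}

\begin{lem}\label{lem:cover}
\leavevmode
\begin{enumerate}
\item $D\in C_W$ if and only if $m_I(D)\in Q_D$ for all $I\in\mathcal I(W)$.
\item The union of the cones $C_W$ is $\{D\mid Q_D\neq\emptyset\}$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) If $D\in C_W$, then $m_I(D)\in Q_{D_W}=Q_D$ by Theorem~\ref{thm:known}(3)
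and \eqref{eq:sec}. Conversely, assume that all $m_I(D)$ lie in
$Q_D\subseteq Q_{D_W}$. Then $D_W$ is nef. For $j\in\Exc(W)$, the centre of
$D_j$ on $W$ is $G$-stable, so it contains a closed orbit. Let $I$ be the
corresponding index set and $m=m_I(D)$. No component of $D_W+\dv(m)$ contains
this orbit, so $f^*(D_W+\dv(m))$ has coefficient zero along $D_j$. By
\eqref{eq:dec}, we get $e_j(D)=\langle m,x_j\rangle+d_j\geq0$.

(2) The union is closed and is contained in the full-dimensional convex cone
$\{D\mid Q_D\neq\emptyset\}$. It is therefore enough to show that it contains a
general $D$ of this cone. If $(x_i)_{i\in I}$ is linearly dependent, the indices
of $I$ can be simultaneously active only for $D$ in a proper subspace. So for
general $D$ the active vectors at each vertex of $Q_D$ form a basis. Take the
inner normal fan of $Q_D$, and give the cone of each face the colors active on
that face. This is a complete colored fan, whose uncolored rays come from
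$G$-stable divisors of $Z$. By Theorem~\ref{thm:known}, the corresponding
embedding $W$ is $\Q$-factorial, the points $m_I(D)$ are the vertices of $Q_D$,
and $D_W$ is ample. Thus $W$ is a model, and $D\in C_W$ by (1).
\end{proof}

\begin{rem}\label{rem:fix}
For $D\in C_W$, equation \eqref{eq:dec} and the proof of (1) show that $e_j(D)$
is the minimum of $\langle m,x_j\rangle+d_j$ on $Q_D$. Hence $\Fix(D)$ can be
read on the polytope: it consists of the $G$-stable divisors whose index is
active nowhere on $Q_D$.
\end{rem}

\subsection{Terminal models and Mori fibre spaces}

The next statement is a standard use of the negativity lemma
\cite[Lemma~3.39]{KM98}: if $h$ is a birational contraction morphism, $-\Delta$
is $h$-nef and $h_*\Delta\geq0$, then $\Delta\geq0$.

\begin{lem}\label{lem:terminal}
Let $D=A+\epsilon K_Z$ with $A$ ample and $\epsilon>0$. If $D\in C_W$ and
$\Fix(D)=\Exc(W)$, then $W$ is terminal.
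\end{lem}

\begin{proof}
Let $a\colon\tilde Z\to Z$ and $b\colon\tilde Z\to W$ be a common resolution.
The divisors $\Delta_1=a^*D-b^*D_W$ and $\Delta_2=b^*A_W-a^*A$ satisfy
$a_*\Delta_1=\sum e_j(D)D_j$ and $b_*\Delta_2=0$. They are effective, by the
negativity lemma for $a$ and for $b$ respectively. We have
\[
K_{\tilde Z}-b^*K_W=(K_{\tilde Z}-a^*K_Z)+\tfrac1\epsilon(\Delta_1+\Delta_2).
\]
As $Z$ is smooth, the first term is effective and contains every
$a$-exceptional divisor. Any other $b$-exceptional prime divisor is the
transform of some $D_j$ with $j\in\Exc(W)$, and has coefficient $e_j(D)>0$ in
$\Delta_1$.
\end{proof}

\begin{lem}\label{lem:ends}
Let $\phi\colon X\to S$ be a Mori fibre space, where $X$ is an embedding and
$g\colon Z\to X$ is a morphism. There is a non-empty open set
$U_X\subseteq\WDiv(Z)$ of ample divisors with the following property. For each
$A\in U_X$, some $D=A+\epsilon K_Z$ with $\epsilon>0$ lies in $C_X$, defines the
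contraction $\phi$, and has $\Fix(D)=\Exc(X)$.
\end{lem}

\begin{proof}
Choose $\Theta$ ample on $S$ with $\phi^*\Theta-K_X$ ample, and let
$A_0\in\WDiv(Z)$ be equivalent to $g^*(\phi^*\Theta-K_X)$. The push-forward of
$A_0+K_Z$ to $X$ is equivalent to $\phi^*\Theta$. The numbers $e_j(A_0+K_Z)$ are
discrepancies of $X$, so they are positive. By Lemma~\ref{lem:codim},
$A_0+K_Z$ lies in the relative interior $F^\circ$ of a facet of $C_X$, and every
$D\in F^\circ$ defines $\phi$ and has $\Fix(D)=\Exc(X)$.

This facet has equation $D_X\cdot\gamma=0$, where $\gamma$ is a curve contracted
by $\phi$. Since $K_X\cdot\gamma\neq0$, the set $F^\circ-\Q_{>0}K_Z$ is open. It
contains the nef divisor $A_0$, so it meets the ample cone. Let $U_X$ be the
intersection.
\end{proof}

\section{The two-parameter family of polytopes}\label{sec:family}

Let $X/S$ and $Y/T$ be as in Theorem~\ref{thm:intro}. The birational map
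identifies the open orbits, so $X$ and $Y$ are embeddings of the same $G/H$. Let
$Z$ be a projective equivariant resolution of singularities of its graph.

For $A_X\in U_X$, $A_Y\in U_Y$ and $p=(\delta,\epsilon)\in\Q^2$, put
\[
D(p)=(1-\delta)A_X+\delta A_Y+\epsilon K_Z .
\]
We write $Q_p$, $Z_p$, $\Fix(p)$, $e_j(p)$, $m_I(p)$ for the objects attached to
$D(p)$. Define the polyhedra
\[
\Omega=\{p\mid Q_p\neq\emptyset\},\qquad \Omega_W=\{p\mid D(p)\in C_W\}.
\]
By Lemma~\ref{lem:cover}, $\Omega$ is the union of the $\Omega_W$.

\subsection{General polarizations}

\begin{prop}\label{prop:count}
One can choose $A_X$ and $A_Y$ so that every non-empty $\Omega_W$ has dimension
two and, for all $p\in\Omega_W$,
\begin{equation}\label{eq:count}\tag{$*$}
\rho(W/Z_p)+|\Exc(W)\setminus\Fix(p)|=
\begin{cases}
0&\text{if $p$ is interior to $\Omega_W$,}\\
1&\text{if $p$ is inside an edge of $\Omega_W$,}\\
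2&\text{if $p$ is a vertex of $\Omega_W$.}
\end{cases}
\end{equation}
\end{prop}

\begin{proof}
Let $\Lambda$ be the span of $A_Y-A_X$ and $K_Z$. Adding the same small divisor
to $A_X$ and $A_Y$ does not change $\Lambda$. So we may assume that $A_X$ lies
in no proper subspace of the form $\Lambda+\langle F\rangle$, where
$\langle F\rangle$ is the span of a face $F$ of some $C_W$.

Let $p\in\Omega_W$ and let $F$ be the smallest face of $C_W$ containing $D(p)$.
Then $A_X\in\Lambda+\langle F\rangle$, so this subspace is all of $\WDiv(Z)$. In
other words, the affine map $\Q^2\to\WDiv(Z)/\langle F\rangle$ induced by $D$ is
surjective. It sends $p$ to $0$. Near $p$, the set $\Omega_W$ is the preimage of
the image of $C_W$, which is a strictly convex cone of full dimension. Hence $F$
has codimension $0$, $1$ or $2$, and near $p$ the set $\Omega_W$ is accordingly
a plane, a half-plane or a strictly convex sector. Now apply
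Lemma~\ref{lem:codim}(3).
\end{proof}

We fix such a choice. By \eqref{eq:count}, $Z_p=W$ on the interior of
$\Omega_W$, so these interiors are pairwise disjoint.

\subsection{The Mori polygonal chain}

The divisor $D(0,0)$ is ample. If $p$ is interior to $\Omega$, then $D(p)$ is
therefore equivalent to the sum of an ample and an effective divisor, so it is
big. Conversely, bigness is an open condition. Thus, for $p\in\Omega$,
\begin{equation}\label{eq:big}
p\in\partial\Omega\iff\dim Z_p<\dim Z .
\end{equation}

Let $\delta\in[0,1]$. The point $(\delta,0)$ is interior to $\Omega$. For large
$\epsilon$, the divisor $D(\delta,\epsilon)_X$ is negative on the curves
contracted by $X\to S$. These curves cover $X$, so
$(\delta,\epsilon)\notin\Omega$. Hence there is exactly one point
$(\delta,\epsilon)\in\partial\Omega$ with $\epsilon>0$. As $\delta$ runs over
$[0,1]$, these points form an arc $\Gamma$, called the \emph{Mori polygonal
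chain} in \cite{FP22}. By \eqref{eq:big}, its ends are the points $p_S$ and
$p_T$ given by Lemma~\ref{lem:ends}, which define $S$ and $T$. By
\eqref{eq:count}, they lie inside edges of $\Omega_X$ and $\Omega_Y$
respectively.

Consider the polyhedron $\mathcal P=\{(m,p)\in M_\Q\times\Q^2\mid m\in Q_p\}$.
The projection $\pi\colon\mathcal P\to\Omega$ is surjective with bounded fibres.

\begin{defi}
A point of $\Omega$ is \emph{marked} if it is the image of a vertex of
$\mathcal P$. For $L\subseteq I_0$ we denote by $\omega_L$, as in \cite{FP22},
the set of $p$ such that $L$ is the set of active indices at some point of $Q_p$.
\end{defi}

A vertex $(m,p)$ of $\mathcal P$ is the only solution of the equations that are
active at it. If $L$ is the set of their indices, we thus have $\omega_L=\{p\}$.

\begin{lem}\label{lem:marked}
\leavevmode
\begin{enumerate}
\item A marked point is a vertex of every $\Omega_W$ containing it.
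\item Let $\sigma$ be a closed arc of $\Gamma$ with no marked point, except
possibly its ends. Then $\sigma$ is a segment, and it is contained in every
$\Omega_W$ that meets its relative interior.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Let $(m,p)$ be a vertex of $\mathcal P$ with $p\in\Omega_W$. Then $m$ is a
vertex of $Q_p$, so it is the only point of $Q_p$ minimizing some $x\in N_\Q$.
Choose $I\in\mathcal I(W)$ such that $x$ lies in the cone generated by
$(x_i)_{i\in I}$. The point $m_I(p)\in Q_p$ minimizes each of these $x_i$, so
$m=m_I(p)$. By Lemma~\ref{lem:cover}(1), the injective affine map
$q\mapsto(m_I(q),q)$ sends $\Omega_W$ into $\mathcal P$. It sends $p$ to a
vertex, so $p$ is a vertex of $\Omega_W$.

(2) If $\Phi$ is a face of $\mathcal P$, every vertex of $\pi(\Phi)$ is marked,
because its preimage in $\Phi$ is a bounded face of $\mathcal P$. Taking
$\Phi=\mathcal P$, we see that $\sigma$ lies in an edge $\eta$ of $\Omega$. For
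$I\in\mathcal I(W)$, the set $\{p\in\eta\mid m_I(p)\in Q_p\}$ is the image of
the face of $\pi^{-1}(\eta)$ on which all $i\in I$ are active. So it is a closed
interval whose ends, if any, are marked. If it meets the relative interior of
$\sigma$, it therefore contains $\sigma$. We conclude by
Lemma~\ref{lem:cover}(1).
\end{proof}

By (1), the ends of $\Gamma$ are not marked. Let $p_i=(\delta_i,\epsilon_i)$ be
the marked points of $\Gamma$, numbered so that
$0<\delta_1<\dots<\delta_\ell<1$. They cut $\Gamma$ into segments
$\sigma_1,\dots,\sigma_{\ell+1}$.

\begin{prop}\label{prop:mfs}
Each $\sigma_i$ lies in $\Omega_{W_i}$ for a unique model $W_i$. The points
inside $\sigma_i$ all define the same contraction $W_i\to V_i$, and it is a Mori
fibre space. Moreover $W_1/V_1=X/S$ and $W_{\ell+1}/V_{\ell+1}=Y/T$.
\end{prop}

\begin{proof}
By Lemma~\ref{lem:marked}(2), $\sigma_i$ lies in some $\Omega_W$. It lies in an
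edge of $\Omega_W$, since $\sigma_i\subseteq\partial\Omega$. Two such polygons
would be on the same side of $\sigma_i$ and their interiors would meet, so $W$
is unique. By Lemma~\ref{lem:codim}(2), all points inside this edge define the
same contraction $W\to V$.

Let $p$ be inside $\sigma_i$. By \eqref{eq:big} we have $\dim V<\dim W$, so
\eqref{eq:count} forces $\rho(W/V)=1$ and $\Fix(p)=\Exc(W)$. As
$D(p)=A+\epsilon K_Z$ with $A$ ample and $\epsilon>0$, the variety $W$ is
terminal by Lemma~\ref{lem:terminal}. On a contracted curve through a general
point, the big divisor $A_W$ has positive degree and $A_W+\epsilon K_W$ has
degree zero. So $K_W$ is negative on the contracted curves.

Finally, an edge of $\Omega_X$ has the point $p_S\in\partial\Omega$ in its
relative interior. This edge is then contained in $\partial\Omega$ and overlaps
$\sigma_1$. By Lemma~\ref{lem:marked}(2) we get $W_1/V_1=X/S$. The other end is
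treated in the same way.
\end{proof}

\section{Proof of the main theorem}

\begin{teo}\label{thm:main}
In the situation of Theorem~\ref{thm:intro}, there exist a smooth projective
horospherical variety $Z$ resolving $X\dashrightarrow Y$, ample divisors $A_X$
and $A_Y$ on $Z$, a polyhedron $\Omega\subseteq\Q^2$ of dimension two, points
$p_X,p_Y,p_S,p_T\in\Omega$, and one-point sets
$\omega_{L_i}=\{(\delta_i,\epsilon_i)\}\subseteq\partial\Omega$ for
$1\leq i\leq\ell$, with the following properties.
\begin{enumerate}
\item For each $p=(\delta,\epsilon)\in\Omega$, the pseudo-moment polytope
$Q_{(1-\delta)A_X+\delta A_Y+\epsilon K_Z}$ defines a horospherical variety
$Z_p$.
\item The varieties at $p_X,p_Y,p_S,p_T$ are $X,Y,S,T$.
\item The points $p_S$ and $p_T$ lie on $\partial\Omega$.
\item $0<\delta_1<\dots<\delta_\ell<1$.
\item Each $\omega_{L_i}$ gives a Sarkisov link from $W_i/V_i$ to
$W_{i+1}/V_{i+1}$, where $W_1/V_1=X/S$ and $W_{\ell+1}/V_{\ell+1}=Y/T$.
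\end{enumerate}
The links are $G$-equivariant and their composite is the given map. Every
variety in them is of the form $Z_p$, and those of dimension $\dim X$ are
terminal and $\Q$-factorial.
\end{teo}

The final statement of \cite{FP22} is written with $-\epsilon K_Z$, which only
reflects $\Omega$.

\begin{proof}
Take the data of Section~\ref{sec:family}, with $p_X$ and $p_Y$ interior to
$\Omega_X$ and $\Omega_Y$, and with $\omega_{L_i}=\{p_i\}$. Properties (1) to
(4) have been proved, and Proposition~\ref{prop:mfs} provides the Mori fibre
spaces. It remains to build the link at $p=p_i$. Put $R=Z_p$, and let $W/V$ be
either $W_i/V_i$ or $W_{i+1}/V_{i+1}$. Lemma~\ref{lem:codim}(2) gives
contractions $W\to V\to R$.

\begin{claim}\label{claim}
There is a terminal model $W'$, with $\Omega_{W'}\neq\emptyset$ and
$\Exc(W')=\Fix(p)$, such that $W'\to W\to V\to R$ is a row of kind {\rm(a)} or
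{\rm(b)}.
\end{claim}

By Lemma~\ref{lem:marked}(1), $p$ is a vertex of $\Omega_W$. Since
$\rho(W/V)=1$, formula \eqref{eq:count} becomes
\[
\rho(V/R)+|\Exc(W)\setminus\Fix(p)|=1 .
\]
If $\rho(V/R)=1$, then $\Exc(W)=\Fix(p)$, and $W'=W$ gives a row of kind (a).

Otherwise $V=R$ and $\Exc(W)=\Fix(p)\sqcup\{j\}$ for some $j$. Let $\gamma$ be a
curve contracted by $W\to V$. The class of $D(p)_W$ is inside the facet of
$\Nef(W)$ orthogonal to $\gamma$. So near its vertex $p$, the polygon $\Omega_W$
is defined by the two inequalities
\[
D(q)_W\cdot\gamma\geq0\quad\text{and}\quad e_j(q)\geq0 .
\]
Choose $q$ close to $p$ inside the edge $e_j=0$, and different from the finitely
many vertices of the polygons of all models. Then $D(q)_W$ is ample, so $Z_q=W$,
and $\Fix(q)=\Fix(p)$.

By \eqref{eq:big}, the point $q$ is interior to $\Omega$. It is not interior to
$\Omega_W$, so it lies in $\Omega_{W'}$ for some model $W'\neq W$. The
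contraction $W'\to Z_q=W$ is not an isomorphism, and $q$ is not a vertex of
$\Omega_{W'}$. Formula \eqref{eq:count} for $W'$ at $q$ therefore gives
\[
\rho(W'/W)=1\quad\text{and}\quad\Exc(W')=\Fix(q)=\Fix(p).
\]
Thus $W'\to W$ is an extremal contraction, and it contracts the divisor $D_j$.
As $q$ is close to $p$, its coordinates satisfy $0<\delta<1$ and $\epsilon>0$,
so $W'$ is terminal by Lemma~\ref{lem:terminal}. The contraction is also
$K$-negative: $D_j$ has positive discrepancy over $W$, and it is negative on the
contracted curves by the negativity lemma. We have a row of kind (b), and the
claim is proved.

\smallskip

Apply the claim on both sides of $p$. The models $W'_i$ and $W'_{i+1}$ contract
the same divisors of $Z$, namely those of $\Fix(p)$, and extract none. Hence
$W'_i\dashrightarrow W'_{i+1}$ is an isomorphism in codimension one. All arrows
are equivariant and commute with the rational maps from $Z$. So the two rows
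form a Sarkisov link, and the composite of the links is the identity on $G/H$.
\end{proof}

For completeness, we check that the links of type IV fall into the usual two
classes IV$_m$ and IV$_s$; compare \cite[Theorem~3.7]{HM13}.

\begin{prop}
In a link of type {\rm IV} as above, the contractions $V_i\to R$ and
$V_{i+1}\to R$ either both lower the dimension or are both small.
\end{prop}

\begin{proof}
Let $\varphi\colon W\to V$ be one of the two Mori fibre spaces, $\sigma$ its
segment, and $V^+$ the base of the other one. Assume that $h\colon V\to R$ is
birational. By symmetry, it suffices to show that $\dim V^+=\dim V$ and that $h$
is small.

Parametrize the line containing $\sigma$ by $p(t)$, with $p(0)=p$ and
$p(t)\in\sigma$ for small $t<0$. Then $D(p(t))_W\sim_\Q\varphi^*\Theta_t$, where
$\Theta_t$ is affine in $t$ and ample for small $t<0$, and $\Theta_0$ is the
pull-back of an ample divisor on $R$. Let $t>0$ be small. Then $\Theta_t$ is
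big. Since $\Exc(W)=\Fix(p)$, all $e_j(p(t))$ are positive, so $D(p(t))$ and
$\Theta_t$ have the same sections by \eqref{eq:sec}. Hence $p(t)\in\Omega$ and
$\dim Z_{p(t)}=\dim V$. By \eqref{eq:big}, $p(t)$ lies on $\partial\Omega$, so
$Z_{p(t)}=V^+$.

Suppose that $h$ contracts a prime divisor $E$. The base $V$ of a Mori fibre
space is $\Q$-factorial \cite[Corollary~3.18]{KM98}, and $E$ is negative on the
curves contracted by $h$. As $\rho(V/R)=1$, we can write
$\Theta_t\equiv h^*\Theta'_t+ctE$, with $c>0$ and with $\Theta'_t$ ample for
small $|t|$. This is a $\Q$-linear equivalence, because numerically trivial
divisors on $W$ are semiample. For small $t>0$, the divisors $\Theta_t$ and
$\Theta'_t$ then have the same sections. So $V^+=R$, which is excluded in
type IV.
\end{proof}

\appendix
\section{A toric example}

We revisit the first example of \cite{FP22}, with $\epsilon$ shifted so that the
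divisors are ample. Let $Z$ be the toric surface with rays
\[
x_1,\dots,x_6=(1,0),\ (0,1),\ (-1,0),\ (0,-1),\ (1,-1),\ (2,-1).
\]
In the basis $(D_i)$, take $A_X=(2,2,3,4,\frac92,6)$,
$A_Y=(2,2,3,8,\frac{11}2,4)$ and $K_Z=-(1,\dots,1)$. The chain $\Gamma$ lies on
the line $\epsilon=\frac52$, and along it
\[
Q_p=\{\tfrac12\}\times
\bigl[\tfrac12,\ \min(\tfrac32+4\delta,\ \tfrac52+\delta,\ \tfrac92-2\delta)\bigr].
\]
The three upper bounds come from $D_4$, $D_5$ and $D_6$. So $Z_p=\Pbb^1$
throughout, and the marked points are $\omega_{\{1,3,4,5\}}$ at $\delta=\frac13$
and $\omega_{\{1,3,5,6\}}$ at $\delta=\frac23$. Remark~\ref{rem:fix} gives
\[
\begin{array}{c|ccccc}
\delta&[0,\frac13)&\frac13&(\frac13,\frac23)&\frac23&(\frac23,1]\\[2pt]\hline
\Fix(p)&\{5,6\}&\{6\}&\{4,6\}&\{4\}&\{4,5\}
\end{array}
\]
Contracting these divisors over the three segments yields
$\Pbb^1\times\Pbb^1$, $\mathbb F_1$ and $\mathbb F_2$. At each marked point,
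$\Fix(p)$ has one element fewer than on either side. All rows are therefore of
kind (b), and both links are of type II.

\end{document}
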